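\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sD{{\mathcal D}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sK{{\mathcal K}}
\newcommand\sL{{\mathcal L}}
\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fm{{\mathfrak m}}
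\newcommand\Def{{\rm Def}}
\newcommand\Hilb{{\rm Hilb}}
\newcommand\MY{{\rm M}_Y(P)}
\newcommand{\proj}[1]{{\mathbb P}^{#1}}

\begin{document}

\title{An elementary proof of Kleppe's theorem\\ on the Serre correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\sF$ be a rank $2$ sheaf on a projective Cohen-Macaulay scheme $Y$, with
a section vanishing along a subscheme $X$ of codimension $2$. A theorem of
Kleppe compares the moduli scheme of sheaves at $(\sF)$ with the Hilbert
scheme at $(X)$. We give a short proof which needs neither cohomology of
diagrams, nor spectral sequences, nor the assumptions that $H^2(\sO_Y)=0$ and
that $X$ is Cohen-Macaulay. The theorem presupposes a projection from the
deformations of the pair to those of $X$. We show that this projection exists
if the ideal of $X$ is generically of finite projective dimension, and that
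both dimension formulas of the theorem can fail when it does not exist.
\end{abstract}

\section{Introduction and Main Results}

Let $Y\subset\proj n$ be a closed subscheme which is locally Cohen-Macaulay
(CM) of pure dimension $d\ge2$. Let $X\subset Y$ be a closed subscheme of
dimension $d-2$ with ideal sheaf $\sI$, and let $\sL$ be an invertible sheaf.
The Serre correspondence (\cite{H3}) relates $X$ to a sheaf with a section
through an extension
\begin{equation}\label{serre}
 0\to\sO_Y\stackrel{\sigma}{\longrightarrow}\sF\to\sI\otimes\sL\to0 .
\end{equation}
Write $\Def_{\sF}$, $\Def_{\sI}$, $\Def_{\sF,\sigma}$ and $\Hilb_{X/Y}$ for
the functors of flat deformations, over local artinian rings $S$, of $\sF$, of
$\sI$, of the pair $(\sF,\sigma)$ and of $X\subset Y$. Sending
$(\sF_S,\sigma_S)$ to $\sF_S$, resp.\ to $\coker\sigma_S\otimes\sL^{-1}$,
defines morphisms
$$p:\Def_{\sF,\sigma}\to\Def_{\sF},\qquad
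  \bar q:\Def_{\sF,\sigma}\to\Def_{\sI}.$$
If $H^0(\sO_Y)=k$, then $\Hilb_{X/Y}$ is a subfunctor of $\Def_{\sI}$
(Lemma~\ref{unique}). We say that \emph{the projection $q$ exists} if $\bar q$
takes its values in this subfunctor, and we then write
$q:\Def_{\sF,\sigma}\to\Hilb_{X/Y}$ for the resulting map. Our purpose is to
give a simple proof of the following theorem of Kleppe (\cite{K}, Thm.~1).

\begin{theorem}\label{main}
Suppose that $H^0(\sO_Y)=k$ and $H^1(\sO_Y)=0$, and let \eqref{serre} be
given.

\smallskip
{\rm (a)} The functor $\Def_{\sF,\sigma}$ has tangent space
$\Ext^1(\sI\otimes\sL,\sF)$, and its obstructions lie in
$\Ext^2(\sI\otimes\sL,\sF)$. If $H^1(\sF)=0$, then $p$ is smooth.

\smallskip\noindent
For the remaining statements suppose, as in \cite{K}, that the projection $q$
exists.

\smallskip
{\rm (b)} If $\Ext^2(\sF,\sO_Y)=0$, then $q$ is smooth.

\smallskip
{\rm (c)} If $H^1(\sF)=0$, $\Ext^2(\sF,\sO_Y)=0$ and $\omega_Y$ is invertible,
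then
\begin{multline*}
 \ext^1(\sF,\sF)-\hom(\sF,\sF)+h^0(\sF)\\
 =h^0(\sN_{X/Y})-1+h^0(\omega_X\otimes\omega_Y^{-1}\otimes\sL^{-1})
 -\sum_{i=0}^2(-1)^ih^i(\sL^{-1}).
\end{multline*}

{\rm (d)} If, in addition to the assumptions of {\rm (c)}, $\sF$ is stable and
$H^i(\sL^{-1})=0$ for $i=0,1,2$, then
$$\dim_{(\sF)}\MY+h^0(\sF)=\dim_{(X)}\Hilb(Y)
 +h^0(\omega_X\otimes\omega_Y^{-1}\otimes\sL^{-1}),$$
and $\MY$ is smooth at $(\sF)$ exactly when $\Hilb(Y)$ is smooth at $(X)$.
The irreducible components $V$ of $\MY$ through $(\sF)$ are in bijection with
the irreducible components $W$ of $\Hilb(Y)$ through $(X)$, in such a way that
generic sheaves of $V$ correspond to generic subschemes of $W$.
\end{theorem}

The last clause has the following meaning. There are arbitrarily small dense
open sets $V'\subset V$ and $W'\subset W$ such that every member of either one
is related to some member of the other by a sequence of the form \eqref{serre}.

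The projection $q$ is part of the notation in which Kleppe states his theorem.
It exists on every smooth $Y$, and much more generally:

\begin{proposition}\label{exist}
Suppose that $H^0(\sO_Y)=k$, $H^1(\sO_Y)=0$ and that $\sI$ has finite
projective dimension at the generic points of $X$ (e.g.\ at each of them $Y$
is regular, or $X$ is a complete intersection in $Y$, or $\sF$ is free). Then
$\Hilb_{X/Y}=\Def_{\sI}$. In particular $q$ exists.
\end{proposition}

In \cite{K} the projection is asserted to exist always, on the basis of an
isomorphism ${\sE}xt^1(\sI,\sI)\simeq\sN_{X/Y}$ which may fail if a component
of $X$ lies in the singular locus of $Y$. The formulas of (c) and (d) are in
fact false in that generality (Examples~\ref{cone} and \ref{double}). So the
existence of $q$ cannot be removed from Theorem~\ref{main};
Remark~\ref{without} says what remains true without it. Apart from making this
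presupposition explicit we add no assumption, and we omit Kleppe's assumptions
that $H^2(\sO_Y)=0$ and that $X$ is equidimensional and CM. The sign $(-1)^i$
in (c) is missing from \cite{K}, Thm.~1, but appears in its restatement,
Thm.~3(b). All references to \cite{K} are to the arXiv version.

Kleppe finds the tangent and obstruction spaces by means of Laudal's
deformation theory of diagrams and its spectral sequence. He treats $q$ by
comparing two obstruction theories through the local-to-global spectral
sequence, and he gets (d) from the fibres of $p$ and $q$ and a projective
bundle of relative extensions. In our proof the obstruction is the value of a
single connecting homomorphism, and no obstruction theories are compared. The
formula of (d) is a formal consequence of (c), because smooth maps preserve
the difference between embedding dimension and dimension. An open subset of a
Quot scheme serves as the incidence correspondence.

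Several ingredients come from earlier work. The two lifting arguments for $p$
and $\bar q$, and the first two exact sequences in the proof of (c), are
Kleppe's. The obstruction class adapts to pairs a construction which Thomas
gives for sheaves (\cite{T}, Prop.~3.13); for general theories which cover
pairs, see \cite{Il}, ch.~IV and \cite{He}. The use of determinants in
Proposition~\ref{exist} is well known when $Y$ is smooth (\cite{Ko},
Lem.~6.13 and \cite{PT}, Thm.~2.7), and so is the use of Quot schemes as
parameter spaces (\cite{HL}, ch.~4). For smooth threefolds the correspondence
between components is also studied in \cite{Ver} and, through moduli of stable
pairs and wall-crossing, in \cite{JM}.

\subsection{Notations and terminology}

The ground field $k$ is algebraically closed, of any characteristic. Artinian
rings are local $k$-algebras with residue field $k$, and
$Y_S=Y\times\Spec S$. A surjection $T\to S$ of such rings is \emph{small} if
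its kernel $\fa$ satisfies $\fa\fm_T=0$. A morphism of functors $D\to D'$ is
\emph{smooth} if $D(T)\to D(S)\times_{D'(S)}D'(T)$ is onto for all small
surjections; it is then onto on every ring. Unadorned $\Ext$-groups are taken
over $\sO_Y$, small letters denote dimensions, $\omega$ is the dualizing sheaf
and $\sN_{X/Y}={\mathcal H}om(\sI,\sO_X)$.

We write $\Hilb(Y)$ for the Hilbert scheme of subschemes with the Hilbert
polynomial of $X$, and $\MY$ for the moduli scheme of Gieseker-Maruyama stable
sheaves with the Hilbert polynomial $P$ of $\sF$ (\cite{HL}, \cite{La}). Their
completed local rings prorepresent $\Hilb_{X/Y}$ and $\Def_{\sF}$ (\cite{HL},
Thm.~4.5.1), whose tangent spaces are $H^0(\sN_{X/Y})$ and $\Ext^1(\sF,\sF)$.
Besides Serre duality (\cite{H1}, III.7) we use two standard facts.

\smallskip
\emph{Depth} (\cite{SGA2}, exp.~III). Since $Y$ is CM, the group $H^i$ of a
locally free sheaf on an open subset of $Y$ is unchanged by removing a closed
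subset of codimension $\ge i+2$.

\smallskip
\emph{Flatness} (\cite{Ma}, Thms.~22.5 and 24.3). Let $\sA\to\sB$ be a map of
coherent sheaves on $Y\times Z$, with $Z$ of finite type and $\sB$ flat over
$Z$. If it is injective on the fibre over $z$, then it is injective with
$Z$-flat cokernel over a neighbourhood of $z$. In particular $\coker\sigma_S$
is flat, so $\bar q$ is well defined.

\section{The Serre correspondence in families}

In this section we prove Theorem~\ref{main} and then
Proposition~\ref{exist}. We assume $H^0(\sO_Y)=k$ and $H^1(\sO_Y)=0$, and we
put $\sG=\sI\otimes\sL$ and $U=Y\setminus X$. We need one observation.

\begin{lemma}\label{unique}
If $\sI_S$ is the ideal of some $X_S\in\Hilb_{X/Y}(S)$, then every
homomorphism $\sI_S\to\sO_{Y_S}$ is multiplication by an element of $S$. Hence
$\hom(\sI,\sI)=1$, and $X_S$ is determined by the isomorphism class of
$\sI_S$.
\end{lemma}

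\begin{proof}
By the depth property a homomorphism is determined by its restriction to $U$.
There it is multiplication by an element of $H^0(U,\sO_Y)\otimes_kS=S$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Throughout, $T\to S$ is a small surjection with kernel $\fa$, and
$(\sF_S,\sigma_S)$ is a deformation of $(\sF,\sigma)$.

\medskip
(a) An extension $0\to\sA\to\sF'\to\sF\to0$ of $\sO_Y$-modules, together with
a section $\sigma'$ of $\sF'$ lifting $\sigma$, is the same thing as an
extension of $\sG$ by $\sA$. In one direction we divide $\sF'$ by
$\sigma'(\sO_Y)$, and in the other we pull back along $\sF\to\sG$. In
particular $0\to\fm_S\otimes_S\sF_S\to\sF_S\to\sF\to0$ and $\sigma_S$ define a
class $\eta\in\Ext^1(\sG,\fm_S\otimes_S\sF_S)$.

The sequence $0\to\fa\to\fm_T\to\fm_S\to0$ consists of $S$-modules. Tensoring
it with the flat module $\sF_S$ and applying $\Hom(\sG,-)$ gives an exact
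sequence
$$\Ext^1(\sG,\fm_T\otimes_S\sF_S)\to\Ext^1(\sG,\fm_S\otimes_S\sF_S)
 \stackrel{\delta}{\longrightarrow}\Ext^2(\sG,\sF)\otimes_k\fa .$$
We \emph{claim} that $(\sF_S,\sigma_S)$ lifts to $T$ if and only if
$\delta(\eta)=0$.

If $(\sF_T,\sigma_T)$ is a lifting, then
$\fm_T\otimes_T\sF_T=\fm_T\otimes_S\sF_S$, and the class of the lifting is a
preimage of $\eta$. Conversely, a preimage of $\eta$ gives an extension of
$\sO_Y$-modules
\begin{equation}\label{lift}
 0\to\fm_T\otimes_S\sF_S\to\sF'\to\sF\to0 ,
\end{equation}
a section $\sigma'$, and a surjection of extensions $\sF'\to\sF_S$,
$x\mapsto\bar x$, which has kernel $\fa\otimes_k\sF$ and sends $\sigma'$ to
$\sigma_S$. Let $T=k\oplus\fm_T$ act on $\sF'$ by $tx=t\otimes\bar x$ for
$t\in\fm_T$. Then $\overline{tx}=t\bar x$, so
$t'(tx)=t'\otimes t\bar x=(t't)x$. Thus $\sF'$ is an $\sO_{Y_T}$-module with
$\sF'/\fa\sF'=\sF_S$. The multiplication $\fm_T\otimes_T\sF'\to\sF'$ is the
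injection in \eqref{lift}, so $\Tor_1^T(k,\sF')=0$ and $\sF'$ is flat. This
proves the claim. No choice enters $\delta(\eta)$, so this obstruction is
functorial in $T\to S$.

For $S=k$ the two constructions are mutually inverse. They give a bijection
$\Def_{\sF,\sigma}(k\oplus\fa)\simeq\Ext^1(\sG,\sF)\otimes_k\fa$, natural in
$\fa$, which identifies the tangent space.

Finally, if $H^1(\sF)=0$ and $\sF_T$ lifts $\sF_S$, the sequence
\begin{equation}\label{sections}
 0\to\fa\otimes_k\sF\to\sF_T\to\sF_S\to0
\end{equation}
shows that $\sigma_S$ lifts to $\sF_T$. So $p$ is smooth.

\medskip
(b) The exact sequence $H^1(\sO_Y)\to\Ext^2(\sG,\sO_Y)\to\Ext^2(\sF,\sO_Y)$
gives $\Ext^2(\sG,\sO_Y)=0$. Let $\sG_T$ be a flat lifting of
$\sG_S=\coker\sigma_S$, and apply $\Hom_{Y_T}(\sG_T,-)$ to
$0\to\fa\otimes_k\sO_Y\to\sO_{Y_T}\to\sO_{Y_S}\to0$. Since $\sG_T$ is flat,
the result reads
$$\Ext^1_{Y_T}(\sG_T,\sO_{Y_T})\to\Ext^1_{Y_S}(\sG_S,\sO_{Y_S})\to
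 \Ext^2(\sG,\sO_Y)\otimes_k\fa=0 .$$
So the extension $\sF_S$ lifts to an extension of $\sG_T$ by $\sO_{Y_T}$,
which is automatically flat. Thus $\bar q$ is smooth, and in particular onto.
As it factors through the subfunctor $\Hilb_{X/Y}$, we get
\begin{equation}\label{equal}
 \Hilb_{X/Y}=\Def_{\sI},
\end{equation}
and $q=\bar q$ is smooth.

\medskip
(c) Put $e(\sA,\sB)=\ext^1(\sA,\sB)-\hom(\sA,\sB)$ and
$w=h^0(\omega_X\otimes\omega_Y^{-1}\otimes\sL^{-1})$. Apply $\Hom(-,\sF)$ and
$\Hom(\sG,-)$ to \eqref{serre}. Since $H^1(\sF)=0$ and $\Ext^2(\sG,\sO_Y)=0$,
we obtain
$$e(\sF,\sF)+h^0(\sF)=e(\sG,\sF)=e(\sG,\sG)+e(\sG,\sO_Y).$$
Here $e(\sG,\sG)=e(\sI,\sI)=h^0(\sN_{X/Y})-1$ by \eqref{equal} and
Lemma~\ref{unique}. By duality on $Y$, the group $\Ext^i(\sL|_X,\sO_Y)$ is
dual to $H^{d-i}((\sL\otimes\omega_Y)|_X)$. It vanishes for $i\le1$, and for
$i=2$ it has dimension $w$ by duality on $X$. Applying $\Hom(-,\sO_Y)$ to
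$0\to\sG\to\sL\to\sL|_X\to0$, and stopping at $\Ext^2(\sG,\sO_Y)=0$, we
therefore get
$$e(\sG,\sO_Y)=w-h^0(\sL^{-1})+h^1(\sL^{-1})-h^2(\sL^{-1}).$$
This proves (c).

\medskip
(d) Choose $m$ such that $H^1(\sF(m))=H^1(\sO_Y(m))=0$ and there is a
surjection $u:\sE=\sO_Y(-m)^N\to\sF$. Then $(\sigma,u)$ is a point $z$ of the
Quot scheme $Q$ of $\sO_Y\oplus\sE$. Let $(R,\fm)$ be its local ring. The
first summand provides the universal quotient with a section, so the local
functor of $Q$ at $z$ maps to $\Def_{\sF,\sigma}$. This map is smooth. Indeed
any map $\sE\to\sF_S$ lifts to $\sF_T$ by \eqref{sections}, because
$H^1(\sF(m))=0$, and surjectivity is preserved by Nakayama's lemma.

Composing with $p$ and $q$, we see that $\widehat R$ is a power series ring
over the completed local ring of $\MY$ at $(\sF)$, and also over that of
$\Hilb(Y)$ at $(X)$ (\cite{S}, Prop.~2.5). Adjoining variables does not change
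the difference between embedding dimension and dimension. Hence
$$\ext^1(\sF,\sF)-\dim_{(\sF)}\MY=h^0(\sN_{X/Y})-\dim_{(X)}\Hilb(Y).$$
Each side vanishes exactly when its scheme is smooth at the given point, which
proves the equivalence. A stable sheaf is simple, so (c) reads
$\ext^1(\sF,\sF)+h^0(\sF)=h^0(\sN_{X/Y})+w$. Subtraction gives the dimension
formula.

To compare the components, we first extend $\sG\subset\sL$ to a neighbourhood
of $z$. Let $\sG_R$ be the cokernel of the universal section over $R$. Choose
a presentation $\sE_1\otimes_kR\to\sE_0\otimes_kR\to\sG_R\to0$ with $\sE_i$
locally free on $Y$. The maps $\sG_R\to\sL\otimes_kR$ are then the solutions
$\psi$ of $\alpha(\psi)=0$, where
$$\alpha:\Hom(\sE_0,\sL)\otimes_kR\to\Hom(\sE_1,\sL)\otimes_kR$$
is the induced linear map, and the same holds modulo $\fm^v$. Since $q$
exists, the inclusion $\sG\subset\sL$ lifts for every $v$ to a vector $\psi_v$
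with $\alpha(\psi_v)\equiv0$ mod $\fm^v$. For large $v$ the Artin-Rees lemma
gives $\alpha(\psi_v)=\alpha(\psi')$ with $\psi'\equiv0$ mod $\fm$. Then
$\psi_v-\psi'$ is the desired extension.

Apply the flatness property to the universal section and to this extension.
Over a neighbourhood $Z\subset Q$ of $z$ we get a flat family of sequences
$$0\to\sO_{Y\times Z}\to\sF_Z\to\sI_{X_Z}\otimes\sL\to0 ,$$
with $X_Z\subset Y\times Z$ flat over $Z$. Since stability is open, after
shrinking $Z$ it defines morphisms
$$\MY\stackrel{f}{\longleftarrow}Z\stackrel{g}{\longrightarrow}\Hilb(Y).$$
We have seen that they are smooth at $z$, so we may assume that they are
smooth, hence open.

Their non-empty closed fibres are irreducible. Indeed $f^{-1}(\sF')$ is the
image of an open subset of the vector space $\Hom(\sO_Y\oplus\sE,\sF')$.
Likewise, by Lemma~\ref{unique}, $g^{-1}(X')$ is the image of an open subset
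of the space of pairs $(\xi,u')$, where $\xi\in\Ext^1(\sI_{X'}\otimes\sL,\sO_Y)$
has middle term $\sF_\xi$ and $u'\in\Hom(\sE,\sF_\xi)$. This space is a vector
bundle over the $\Ext$-group, because $H^1(\sO_Y(m))=0$.

Under an open morphism with irreducible closed fibres, the inverse image of an
irreducible closed set is irreducible or empty. So $V\mapsto f^{-1}(V)$ and
$W\mapsto g^{-1}(W)$ identify the components through $(\sF)$, and those
through $(X)$, with the components of $Z$ through $z$. Suppose that
$f^{-1}(V)=g^{-1}(W)$, and let $V^\circ\subset V$ and $W^\circ\subset W$ be
any dense open sets. Then $Z'=f^{-1}(V^\circ)\cap g^{-1}(W^\circ)$ is dense
and open in this component of $Z$. The dense open sets
$V'=f(Z')\subset V^\circ$ and $W'=g(Z')\subset W^\circ$ have the required
property.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{exist})]
Let $U'\supset U$ be the open set where $\sI$ has projective dimension at most
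one. By the Auslander-Buchsbaum formula it contains all points of codimension
$2$ in $Y$. Hence $H^1(U',\sO_Y)=H^1(\sO_Y)=0$ by the depth property.

Given $\sI_S\in\Def_{\sI}(S)$, choose an exact sequence
$0\to\sK_1\to\sK_0\to\sI_S\to0$ with $\sK_0$ locally free on $Y_S$. The sheaf
$\sK_1$ is $S$-flat and its reduction modulo $\fm_S$ is locally free on $U'$,
so it is locally free there. Thus $\sD=\det\sK_0\otimes(\det\sK_1)^{-1}$ is
invertible on $U'$, and it is canonically isomorphic to $\sI_S$ on $U$.

By the depth property, the section $1$ of $\sI|_U$ extends to a section of
$\sD\otimes_Sk$ on $U'$. It has no zeros in codimension one, hence no zeros at
all. Since $H^1(U',\sO_Y)=0$, it lifts step by step to a generator of $\sD$.
Writing $j:U\to Y$ for the inclusion, we get a map
$$\sI_S\to j_*(\sI_S|_U)\simeq j_*(\sO_{Y_S}|_U)=\sO_{Y_S}$$
which lifts $\sI\subset\sO_Y$. By the flatness property it is injective with
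flat cokernel, so $\sI_S$ belongs to $\Hilb_{X/Y}(S)$.
\end{proof}

\begin{remark}\label{without}
The proof of (b) shows that $\bar q$ is smooth whether or not $q$ exists.
Consequently (c) holds in all cases with $\ext^1(\sI,\sI)$ in place of
$h^0(\sN_{X/Y})$. So do the dimension formula and the smoothness criterion of
(d), with the hull of $\Def_{\sI}$ in place of the local ring of $\Hilb(Y)$.
\end{remark}

\section{Sheaves on singular quadrics}

This section is not needed for the proofs above. It shows that the existence
of $q$ cannot be dropped from (c) or (d). In both examples $Y\subset\proj3$ is
a quadric, $\sL=\sO_Y(1)$, and $X$ is a finite scheme imposing independent
conditions on linear forms. Then $\omega_Y=\sO_Y(-2)$, $H^0(\sO_Y)=k$, and the
groups
$$H^1(\sO_Y),\quad H^2(\sO_Y),\quad H^i(\sL^{-1}),\quad H^1(\sF),\quad
 \Ext^2(\sF,\sO_Y)\simeq H^0(\sF(-2))^\vee$$
all vanish. So every assumption which \cite{K}, Thm.~1 lists for the first
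formula is satisfied, and for the second formula only stability has to be
checked.

\begin{example}\label{cone}
Let $Y$ be the cone $x_0x_1=x_2^2$ and $X$ its vertex. The ideals
$\sJ_0=(x_0,x_2)$ and $\sJ_1=(x_1,x_2)$ have sum $\sI$ and intersection
$(x_2)\simeq\sO_Y(-1)$. This gives a sequence \eqref{serre} with
$\sF=\sJ_0(1)\oplus\sJ_1(1)$ and $h^0(\sF)=4$. Multiplication by $x_2/x_0$ is
an isomorphism $\sJ_0\simeq\sJ_1$, so every term on the left of the formula in
(c) is divisible by $4$. The right hand side is $3-1+1=3$. Hence the formula
fails, and $q$ does not exist.
\end{example}

\begin{example}\label{double}
Let $Y$ be the double plane $x^2=0$ and $\Pi=Y_{\rm red}$. A linear projection
$Y\to\Pi$ identifies an $\sO_Y$-module with an $\sO_\Pi$-module $\sF'$
equipped with a map $x:\sF'\to\sF'(1)$ of square zero. Ranks and degrees will
be taken over $\Pi$. Let $a\ne b$ be points of $\Pi$, let $\ell$ be a line
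meeting $\Pi$ only in $b$, and put $X=\{a\}\sqcup(Y\cap\ell)$. This scheme has
length $3$ and is not collinear. We have
$\Ext^1(\sI(1),\sO_Y)\simeq H^0(\omega_X(1))$, and we choose a class which
generates $\omega_X(1)$ at $b$. As $X$ is a complete intersection in $Y$ at
$b$, the resulting sheaf $\sF$ is free there.

Let $\sA$ and $\sB\subset\sA(1)$ be the kernel and the image of
$x:\sF\to\sF(1)$. Since ${\sE}xt^1(\sO_\Pi,\sO_Y)=0$, the sequence
\eqref{serre} induces exact sequences
$$0\to\sO_\Pi(-1)\to\sA\to\sI_{b/\Pi}\to0,\qquad
  0\to\sO_\Pi\to\sB\to\sI_{\{a,b\}/\Pi}(1)\to0 .$$
The sheaf $\sA$ is free over $\sO_\Pi$ at $b$, so the first sequence is the
unique non-split extension and $\sA\simeq\Omega_\Pi(1)$. By the second, $\sB$
has colength one in $\sA(1)$.

The sheaf $\sF$ is pure, of rank $4$ and degree $0$. Let $\sF'$ be a non-zero
$\sO_Y$-submodule of rank less than $4$. Then $\sA'=\sF'\cap\sA$ is non-zero,
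so $\deg\sA'\le-1$ by the stability of $\Omega_\Pi$. The quotient $\sF'/\sA'$
embeds in $\sA'(1)$, so it has rank at most one, and hence degree at most
$0$. Thus $\deg\sF'<0$, and $\sF$ is stable.

Now vary the colength one subsheaf $\sB\subset\sA(1)$, which depends on $3$
parameters, and the class in $\Ext^1_\Pi(\sB,\sA)$. This group has dimension
$5$, since $\Hom_\Pi(\sB,\sA)=\Ext^2_\Pi(\sB,\sA)=0$ by stability and
$\chi(\sB,\sA)=\chi(\sA(1),\sA)-2=-5$. Each extension $\sF'$ becomes an
$\sO_Y$-module through $\sF'\to\sB\subset\sA(1)\subset\sF'(1)$. An isomorphism
between two of these modules preserves $\ker x=\sA$ and acts on it by a
scalar. It therefore acts on the image of $x$ by the same scalar, so the two
subsheaves $\sB$ and the two classes agree. We have found an irreducible
$8$-dimensional family of pairwise non-isomorphic sheaves containing $\sF$.

Since $h^0(\sF)=2$, the left hand side of the formula in (d) is at least $10$.
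On the other hand
$\dim_{(X)}\Hilb(Y)\le\dim Y+h^0(\sN_{(Y\cap\ell)/Y})=6$, so the right hand
side is at most $6+3=9$.
\end{example}

\end{document}
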